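\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\allowdisplaybreaks

\begin{document}

\title{The Optimal Gap to Mutual Information in One-Shot Variable-Length Secret Key Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parties observe dependent random variables $X$ and $Y$ once, talk over a
public channel, and output a key of random length. Given its length, the key
must be within total variation distance $\epsilon$ of a shared uniform secret.
Li and Anantharam showed that the optimal expected length is at least
$I-3\log(I+1)-2\log(1/\epsilon)-15$, where $I=I(X;Y)$. We improve this to
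\[
I-\log(1/\epsilon)-\log\min\{I+1,\,1/\epsilon\}-7 ,
\]
so that for fixed $\epsilon$ the gap does not grow with $I$. A converse for all
interactive schemes shows that the largest gap over all sources is
$2\log\frac{1-\epsilon}{\epsilon}+O(1)$, uniformly in $0<\epsilon<1$. For
prescribed $I$ and $\epsilon\le1/4$, our bound is optimal up to an additive
constant once $I\ge3\log(1/\epsilon)\log^{*}\log(1/\epsilon)$, and this
threshold has the correct order. We also give an asymptotically exact upper
bound in terms of $I$, determine the optimal length for each individual source
up to logarithmic terms, and find its second-order term for i.i.d.\ sources.
\end{abstract}

\section{Introduction}

Maurer~\cite{maurer} and Ahlswede and Csisz\'ar~\cite{ac} proved that two
parties who observe the components of a long i.i.d.\ source can distill a
secret key at rate $I(X;Y)$ by public discussion. For keys of fixed length, the
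one-shot and second-order theory is due to Tyagi and Watanabe~\cite{tw} and
Hayashi, Tyagi and Watanabe~\cite{htw}. There the key length is governed by a
quantile of the information density, which can be far from its mean.

Li and Anantharam~\cite{la} showed that mutual information regains its role in
the one-shot setting if the key length may be random. Write $I=I(X;Y)$, and let
$L_{\epsilon}^{*}(X;Y)$ be the largest expected length of a key that is
$\epsilon$-close to ideal conditionally on each length. Their main theorem is
\begin{equation}
I-3\log(I+1)-2\log\frac{1}{\epsilon}-15\;\le\;L_{\epsilon}^{*}(X;Y)\;\le\;
\frac{I+\log3+1}{1-\epsilon}.\label{eq:la}
\end{equation}
To our knowledge these have remained the best general bounds in this model.
Zhou and Li~\cite{zl} later obtained the length
$I-2\log(I+1)-\log\lceil1/\epsilon\rceil-9.04$ under a weaker uniformity
requirement, and asked whether the logarithmic gap in their setting can be
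removed.

In this paper, we show that the term $3\log(I+1)$ in \eqref{eq:la} can be
deleted, and that the term $2\log(1/\epsilon)$ cannot then be improved. When
$I<1/\epsilon$, one of the two copies of $\log(1/\epsilon)$ can be replaced by
$\log(I+1)$. The two copies have different causes. One pays for checking that
the keys agree. The other pays for the information about the source that is
revealed by the key length. We construct sources for which every interactive
scheme must pay both.

Our scheme begins with the random list and the posterior stopping rule
of~\cite{la}, and differs in how the outcome is turned into a key. We discard
the runs that would give the shortest keys, make the others exactly uniform, and
spread the discarded runs over all key lengths. The uniformization uses level
sets, as in the discrete layered entropy of Li~\cite{li}. As in~\cite{la,zl}, it
is applied to the distribution conditioned on agreement. The converses rest on
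the product structure of interactive protocols, which also underlies~\cite{tw}
and the Hellinger distance method of~\cite{bjks}.

Section~\ref{sec:form} describes the model. Section~\ref{sec:main} proves the
bounds in terms of $I$ and their optimality. Section~\ref{sec:indiv} treats
individual sources and i.i.d.\ sources. Section~\ref{sec:stop} improves the
bound of~\cite{zl} and answers the question asked there in the negative.

\subsection*{Notation}

Logarithms and entropies are in base $2$, and $H_{\mathrm{b}}$ is the binary
entropy function. We write $[a:b]$ for the integers in $[a,b]$, $|u|$ for the
length of a string $u$, $t^{+}=\max\{t,0\}$, and $\E[Z;E]=\E[Z\mathbf{1}_{E}]$.
Total variation distance is denoted by $d_{\mathrm{TV}}\in[0,1]$. The uniform
distribution on $\{(a,a):a\in[1:2^{l}]\}$ is $\mathrm{U}_{2}[1:2^{l}]$. Unless
stated otherwise, $O(1)$ is bounded in absolute value by a universal constant.

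\section{Problem Formulation\label{sec:form}}

We use the model of~\cite{la}. Alice holds $X$ and Bob holds $Y$, with values in
arbitrary measurable spaces, and each may use private randomness. They take
turns sending public messages from finite sets, and stop after an almost surely
finite number of rounds. Let $W$ be the transcript and $p(w)=\Pp\{W=w\}$. They
then agree on a length $L\ge0$ and output $A,B\in[1:2^{L}]$ respectively. The
scheme has \emph{distance at most $\epsilon$} if
\begin{equation}
d_{\mathrm{TV}}\bigl(p_{A,B,W|L=l},\;\mathrm{U}_{2}[1:2^{l}]\times p_{W|L=l}\bigr)\le\epsilon
\quad\text{whenever }\Pp\{L=l\}>0.\label{eq:dist}
\end{equation}
The supremum of $\E[L]$ over such schemes is
$L_{\epsilon}^{*}=L_{\epsilon}^{*}(X;Y)$. Announcing $L$ does not affect
\eqref{eq:dist}, so we assume that $L=l(W)$ is a function of the transcript.

We will use two standard facts. First, one minus the distance in \eqref{eq:dist}
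equals
\[
\frac{1}{\Pp\{L=l\}}\sum_{w:\,l(w)=l}\;\sum_{a}\min\bigl\{\Pp\{W=w,A=B=a\},\;2^{-l}p(w)\bigr\}.
\]
Hence \eqref{eq:dist} holds if and only if there is an event
$G\subseteq\{A=B\}$, possibly depending on auxiliary randomness, such that
\begin{equation}
\Pp\{G\,|\,L\}=1-\epsilon,\qquad\Pp\{G,\,W=w,\,A=a\}\le2^{-l(w)}p(w)\quad\text{for all }w,a.\label{eq:good}
\end{equation}
We call $G$ a \emph{good event}. Note that $\E[L\,|\,G]=\E[L]$. Second, by
grouping the factors that belong to each party, we can write
\begin{equation}
\Pp\{W=w,A=a,B=b\,|\,X=x,Y=y\}=\mu_{w,a}(x)\,\nu_{w,b}(y),\label{eq:rect}
\end{equation}
where $\mu_{w,a},\nu_{w,b}\ge0$ and
$\sum_{w,a,b}\mu_{w,a}(x)\nu_{w,b}(y)\le1$ for all $x,y$.

When $I<\infty$, let $f=dP_{XY}/d(P_{X}\times P_{Y})$, and let
$\iota=\log f(X,Y)$ be the information density. Since $\E[2^{-\iota}]\le1$,
Jensen's inequality gives
\begin{equation}
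\E[\iota;E]\ge\Pp\{E\}\log\Pp\{E\}\quad\text{for every event }E.\label{eq:neg}
\end{equation}

\begin{defn}[Upper tail mean]
For an integrable random variable $Z$ with quantile function $Q_{Z}$, and
$0\le\alpha<1$, let
\[
\E_{\alpha}[Z]=\max_{E:\,\Pp\{E\}=1-\alpha}\E[Z\,|\,E]=\frac{1}{1-\alpha}\int_{\alpha}^{1}Q_{Z}(u)\,du,
\]
where $E$ may depend on auxiliary randomness. We write
$I_{\epsilon}=I_{\epsilon}(X;Y)=\E_{\epsilon}[\iota]$.
\end{defn}

\section{Main Results\label{sec:main}}

Our first theorem improves both sides of \eqref{eq:la}. Define
\[
\Gamma(I,\epsilon)=\log\frac{1}{\epsilon}+\log\min\Bigl\{I+1,\,\frac{1}{\epsilon}\Bigr\}.
\]

\begin{thm}\label{thm:main}
For any $X,Y$ with $I=I(X;Y)<\infty$ and any $0<\epsilon<1$,
\[
I-\Gamma(I,\epsilon)-7\;\le\;L_{\epsilon}^{*}(X;Y)\;\le\;
\frac{I+\epsilon\log(1/\epsilon)}{1-\epsilon}+2\log\frac{1}{1-\epsilon}.
\]
If $I=\infty$, then $L_{\epsilon}^{*}(X;Y)=\infty$.
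\end{thm}

To discuss the optimality of the lower bound, define the \emph{worst-case gap}
\[
\Delta(I,\epsilon)=\sup\bigl\{I-L_{\epsilon}^{*}(X;Y):\;I(X;Y)=I\bigr\}.
\]
Theorem~\ref{thm:main} gives $\Delta\le\min\{I,\Gamma+7\}$. Put
\[
\lambda=\lambda_{0}=\log(1/\epsilon),\qquad\lambda_{j+1}=\log\max\{\lambda_{j},2\},
\]
and let $\log^{*}\lambda$ be the least $n\ge1$ with $\lambda_{n}=1$.

\begin{thm}\label{thm:sharp}
Let $0<\epsilon\le1/4$, $I\ge0$, and let $n\ge1$ be an integer.\\
1. If $I\ge3n\lambda$, then $\Delta(I,\epsilon)\ge\Gamma(I,\epsilon)-2\lambda_{n}-O(1)$. In particular,
\[
\Delta(I,\epsilon)=\Gamma(I,\epsilon)+O(1)\qquad\text{whenever }I\ge3\lambda\log^{*}\lambda.
\]
2. If $I\le n\lambda/6$, then $\Delta(I,\epsilon)\le\Gamma(I,\epsilon)-\lambda_{n}/32+8$.\\
3. For every $I$, we have $\Delta(I,\epsilon)\ge\min\{I,\Gamma(I,\epsilon)\}-3\log\lambda-O(1)$.
\end{thm}

By part 2, $\Gamma-\Delta\to\infty$ as $\epsilon\to0$ if
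$I\le\frac{1}{7}\lambda\log^{*}\lambda$. So the formula $\Delta=\Gamma+O(1)$
does not hold for all $I$, and the threshold in part 1 is correct up to a
constant factor. Below the threshold we do not determine $\Delta$ to within a
constant, but part 3 determines it to within $O(\log\log(1/\epsilon))$.

\begin{cor}\label{cor:regimes}
The worst-case gap satisfies the following.\\
1. Uniformly in $0<\epsilon<1$,
\[
\sup_{X,Y:\,I(X;Y)<\infty}\bigl(I(X;Y)-L_{\epsilon}^{*}(X;Y)\bigr)=2\log\frac{1-\epsilon}{\epsilon}+O(1).
\]
2. For fixed $\beta>0$ and all sufficiently large $I$, $\Delta(I,I^{-\beta})=(\beta+\min\{\beta,1\})\log I+O(1)$.\\
3. For fixed $0<\beta\le1$ and $I\to\infty$, $\Delta(I,2^{-\beta I})=\beta I+O(\log I)$.
\end{cor}

In the regimes of parts 2 and 3, the leading terms given by \eqref{eq:la} are
$(3+2\beta)\log I$ and $2\beta I$. For $I=500$ and $\epsilon=1/500$, the
guaranteed expected length rises from the $440$ bits of~\cite{la} to $475$ bits.

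The upper bound in Theorem~\ref{thm:main} is asymptotically exact for every
$\epsilon$. Let $X$ be uniform on $[1:N]$, where
$N=\lceil(1-\epsilon)2^{m}\rceil$. Let $Y=X$ with probability $1-\epsilon$, and
otherwise let $Y$ be an independent copy of $X$. The outputs $A=X$, $B=Y$ satisfy
\eqref{eq:dist} with $L=m$. As $m\to\infty$ we have
$I=(1-\epsilon)\log N-H_{\mathrm{b}}(\epsilon)+o(1)$, so the upper bound equals
$m+o(1)$.

\medskip

We prepare the proof of Theorem~\ref{thm:main} with three lemmas. The first
concerns the following form of the list scheme of~\cite{la}. Let $X,Y$ take
finitely many values, and fix $0<\eta<1$ and a large integer $m$. Alice draws
$M$ uniformly from $\{0,1\}^{m}$, sets $C(M)=X$, draws $C(u)$ for $u\ne M$
independently from $p_{X}$, and publishes the list $C$. She then reveals the
bits of $M$ one at a time. Let $S_{t}$ be the set of the $2^{t}$ indices that
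share their first $m-t$ bits with $M$. For $t=m,m-1,\ldots,0$, Bob learns
$S_{t}$ and announces whether some $u\in S_{t}$ satisfies
\begin{equation}
f(C(u),Y)\ge(1-\eta)\sum_{u'\in S_{t}}f(C(u'),Y).\label{eq:stoprule}
\end{equation}
They stop when this first happens, which is at $t=0$ at the latest. Let $T$ be
the value of $t$ at that moment, and let $\hat{M}$ be the first $u\in S_{T}$ that
satisfies \eqref{eq:stoprule}. The transcript so far is equivalent to
$V=(C,T,S_{T})$.

\begin{lem}\label{lem:list}
We have $\Pp\{\hat{M}=M\,|\,T\}\ge1-\eta$. Moreover, let
$0<\theta\le\eta/(1-\eta)$ and
\[
\kappa(x,y)=\sum_{x':\,f(x',y)>0}p_{X|Y}(x'|y)\min\Bigl\{1,\frac{\theta f(x,y)}{f(x',y)}\Bigr\}\le1.
\]
If $m$ is large enough, then
\begin{equation}
\E[T\,|\,X,Y]\ge\iota+\log\frac{\theta}{\kappa(X,Y)}-2\ge\iota+\log\theta-2.\label{eq:T}
\end{equation}
\end{lem}

\begin{IEEEproof}
The list $C$ is i.i.d., and $(M,C,Y)$ has probability mass function
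$2^{-m}p_{C}(c)p_{Y}(y)f(c(u),y)$. Given $(C,Y)$, the event
$\{T=t,S_{T}=S\}$ is either empty or equal to $\{M\in S\}$. Hence the posterior
of $M$ given $(V,Y)$ is proportional to $f(C(u),Y)$ on $S_{T}$, and
\eqref{eq:stoprule} gives the first claim.

Now condition on $X=x$, $Y=y$ and $M$. Put $z=\theta f(x,y)$ and
$\Sigma_{t}=\sum_{u\in S_{t}\setminus\{M\}}f(C(u),y)$. If $\Sigma_{t}\le z$, then
$u=M$ satisfies \eqref{eq:stoprule} for this $t$, so $T\ge t$. Therefore
\[
\Pp\{T<t\}\le\E\bigl[\min\{1,\Sigma_{t}/z\}\bigr]\le2^{t}\sum_{x'}p_{X}(x')\min\{1,f(x',y)/z\}=\frac{2^{t}}{\zeta},
\]
where $\zeta=z/\kappa(x,y)\ge1$. Write $\log\zeta=k+\delta$ with $k$ an integer
and $0\le\delta<1$. For $m\ge k$,
\[
\E[T]\ge\sum_{t=1}^{k}\Bigl(1-\frac{2^{t}}{\zeta}\Bigr)\ge\log\zeta-\delta-2^{1-\delta}\ge\log\zeta-2.
\]
There are finitely many pairs $(x,y)$, so one $m$ works for all of them.
\end{IEEEproof}

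The next lemma turns the $T$ unrevealed bits of $M$ into a key. If $T$ is spread
over an interval of width $h$, then revealing $T$ costs about $\log h$ bits.
However, discarding the lowest $\alpha$-fraction of the values of $T$ raises its
mean by an amount of order $\alpha h$. The net cost is thus at most about
$\log(1/\alpha)$, however large $h$ is.

\begin{lem}\label{lem:key}
Let $X,Y$ take finitely many values, let $0<\eta\le\epsilon<1$, and let $T$ be
as above. Define $\alpha\in[0,\epsilon)$ by $(1-\alpha)(1-\eta)=1-\epsilon$. For
every $0<s\le1$,
\[
L_{\epsilon}^{*}\ge\max\bigl\{(1-s)\E_{\alpha}[T]+\log s,\;\;\E[T]+\log\alpha\bigr\}+\log(1-\epsilon)-3.
\]
\end{lem}

\begin{IEEEproof}
We continue the list scheme in four steps. Aborted runs are dealt with in the
last step.

\emph{Step 1: discarding small values of $T$.} Choose $\tau\in[0:m]$ and
$\omega_{t}\in[0,1]$ with $\omega_{t}=0$ for $t<\tau$, $\omega_{t}=1$ for
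$t>\tau$, and $\sum_{t}\omega_{t}p_{T}(t)=1-\alpha$. The distribution
$q(t)=\omega_{t}p_{T}(t)/(1-\alpha)$ has mean $\bar{T}=\E_{\alpha}[T]$. Comparing
$q$ with the geometric distribution $(1-2^{-s})2^{-s(t-\tau)}$ on $t\ge\tau$, and
using $1-2^{-s}\ge s/2$, we get
\[
H(q)\le s(\bar{T}-\tau)+\log(2/s).
\]
We have $\tau\ge0$ and $\E[T]\le\bar{T}-\alpha(\bar{T}-\tau)$. Applying the
entropy bound with the given $s$, and also with $s=\alpha$ if $\alpha>0$, gives
\begin{equation}
\bar{T}-H(q)\ge\max\bigl\{(1-s)\bar{T}+\log s,\;\E[T]+\log\alpha\bigr\}-1.\label{eq:trim}
\end{equation}
When $T=t$, Alice continues with probability
$(1-\eta)\omega_{t}/\Pp\{\hat{M}=M|T=t\}$, which is at most $1$ by
Lemma~\ref{lem:list}. Otherwise she publicly aborts. Let $G$ be the event that
she continues and $\hat{M}=M$. Then
\begin{equation}
\Pp\{G,\,T=t\}=(1-\epsilon)q(t).\label{eq:GT}
\end{equation}

\emph{Step 2: making $M$ uniform on $G$.} For $v=(c,t,S)$, $u\in S$ and
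$0<\xi\le1$, let
\[
\pi_{v}(u)=\Pp\{V=v,\,G\,|\,C=c,M=u\},\qquad D_{v}(\xi)=\{u\in S:\pi_{v}(u)\ge\xi\}.
\]
Alice aborts if $\pi_{V}(M)=0$, which almost surely does not happen on $G$.
Otherwise she draws $\xi$ uniformly from $(0,\pi_{V}(M)]$ and announces the set
$D=D_{V}(\xi)$, which contains $M$. On $G$, the joint density of $(V,M,\xi)$ is
\[
2^{-m}p_{C}(c)\,\mathbf{1}\{u\in D_{v}(\xi)\}.
\]
So $M$ is uniform on $D$ given $G$ and $(V,D)$. For fixed $t$, consider the
measure $2^{-m}p_{C}(c)\,d\xi$ on the triples $(c,S,\xi)$. There are $2^{m-t}$
possible sets $S$, so its total mass is $2^{-t}$. The integral of $|D_{v}(\xi)|$
is $\Pp\{G,T=t\}$, and the integral of $|D_{v}(\xi)|\log|D_{v}(\xi)|$ is
$\E[\log|D|;\,G,T=t]$. By the convexity of $x\log x$,
\[
\E[\log|D|;\,G,T=t]\ge\Pp\{G,T=t\}\log\bigl(2^{t}\,\Pp\{G,T=t\}\bigr).
\]
Summing over $t$ and using \eqref{eq:GT},
\begin{equation}
\E[\log|D|\,|\,G]\ge\bar{T}-H(q)+\log(1-\epsilon).\label{eq:D}
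\end{equation}

\emph{Step 3: checking agreement.} Let $\rho=\epsilon/(1-\epsilon)$. For each
possible value $h$ of $(V,D)$, let $g(h)>0$ be the probability that $h$ occurs
and $\hat{M}=M$, and let $b(h)$ be the probability that $h$ occurs and
$\hat{M}\ne M$. Set
\[
k(h)=\left\lfloor\log\frac{|D|}{1+b(h)/(\rho g(h))}\right\rfloor^{+}.
\]
Alice announces a uniformly random subset $D'\subseteq D$ of size $2^{k(h)}$ that
contains $M$. Bob publicly aborts if $\hat{M}\notin D'$. Otherwise $L=k(h)$, and
$A,B$ are the ranks of $M,\hat{M}$ in $D'$. On $G$ there is no abort, $A=B$, and
$A$ is uniform given $G$ and the transcript.

If $\hat{M}\ne M$, the check always fails when $k(h)=0$. When $k(h)\ge1$, it is
passed with probability at most
\[
\frac{2^{k(h)}-1}{|D|-1}\le\frac{2^{k(h)}}{|D|}\le\frac{\rho g(h)}{\rho g(h)+b(h)}.
\]
Thus the probability that $h$ occurs with an undetected error is at most
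$\rho g(h)$. Also $\sum_{h}b(h)\le\eta\le\epsilon=\rho\,\Pp\{G\}$, so Jensen's
inequality gives
\begin{equation}
\E[L\,|\,G]\ge\E[\log|D|\,|\,G]-1-\log\Bigl(1+\frac{\sum_{h}b(h)}{\rho\,\Pp\{G\}}\Bigr)\ge\E[\log|D|\,|\,G]-2.\label{eq:LG}
\end{equation}

\emph{Step 4: assigning lengths to aborted runs.} Let $g_{l}=\Pp\{G,L=l\}$, and
let $b_{l}\le\rho g_{l}$ be the probability of an undetected error with length
$l$. The probability of an abort is
\[
1-\sum_{l}(g_{l}+b_{l})=\sum_{l}(\rho g_{l}-b_{l}).
\]
After an abort, Alice announces $L=l$ with probability proportional to
$\rho g_{l}-b_{l}$, and both parties output $1$. Then
$\Pp\{L=l\}=g_{l}/(1-\epsilon)$ for every $l$, so $G$ satisfies \eqref{eq:good}
and $\E[L]=\E[L|G]$. All messages lie in finite sets. The lemma follows from
\eqref{eq:trim}, \eqref{eq:D} and \eqref{eq:LG}.
\end{IEEEproof}

Step 4 spends the part of the tolerance $\epsilon$ that undetected errors have
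not used. If one prefers to set $L=0$ after an abort, then \eqref{eq:dist} still
holds and the expected length is multiplied by at least $1-\epsilon$. For
$\epsilon\le1/(I+1)$, this lowers the bound of Theorem~\ref{thm:main} by at most
one bit.

\begin{lem}\label{lem:upper}
If $I<\infty$, then $L_{\epsilon}^{*}\le I_{\epsilon}+2\log\frac{1}{1-\epsilon}$.
\end{lem}

\begin{IEEEproof}
Take a scheme with a good event $G$. Let $\bar{\mu}_{w,a}=\E[\mu_{w,a}(X)]$,
$\bar{\nu}_{w,b}=\E[\nu_{w,b}(Y)]$ and
$\bar{p}(w)=\sum_{a,b}\bar{\mu}_{w,a}\bar{\nu}_{w,b}$, so that
$\sum_{w}\bar{p}(w)\le1$. By \eqref{eq:rect},
$\E[2^{-\iota};\,W=w,A=B=a]\le\bar{\mu}_{w,a}\bar{\nu}_{w,a}$. The
Cauchy--Schwarz inequality and \eqref{eq:good} give
\[
\E[2^{(L-\iota)/2};\,G,W=w,A=a]\le\sqrt{p(w)\,\bar{\mu}_{w,a}\bar{\nu}_{w,a}}.
\]
Summing, and applying the Cauchy--Schwarz inequality over $a$ and then over $w$,
\[
\E[2^{(L-\iota)/2};G]\le\sum_{w}\sqrt{p(w)\bar{p}(w)}\le1.
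\]
By Jensen's inequality, $\E[L-\iota\,|\,G]\le2\log\frac{1}{1-\epsilon}$. Finally,
$\E[L|G]=\E[L]$ and $\E[\iota|G]\le I_{\epsilon}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Applying \eqref{eq:neg} to an event of probability $\epsilon$ gives
$(1-\epsilon)I_{\epsilon}\le I+\epsilon\log(1/\epsilon)$. The upper bound now
follows from Lemma~\ref{lem:upper}.

Mutual information is the supremum of the mutual informations of finite
quantizations of $X$ and $Y$~\cite{gray}, and quantizing cannot increase
$L_{\epsilon}^{*}$. So for the lower bound, and for the case $I=\infty$, it
suffices to treat finite alphabets.

First take $\alpha=\epsilon/2$ and
$\theta=\eta/(1-\eta)=\epsilon/(2(1-\epsilon))$. Lemmas~\ref{lem:list}
and~\ref{lem:key} give
\[
L_{\epsilon}^{*}\ge I+\log\frac{\epsilon}{2(1-\epsilon)}-2+\log\frac{\epsilon}{2}+\log(1-\epsilon)-3=I-2\lambda-7.
\]
This settles the case $I+1\ge1/\epsilon$. Suppose that $I+1<1/\epsilon$. If
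$\epsilon>1/2$, then $I<1$ and the claimed bound is negative. If
$\epsilon\le1/2$, take $\eta=\theta=\epsilon$, $\alpha=0$ and $s=1/(I+1)$. Then
\begin{equation}
L_{\epsilon}^{*}\ge(1-s)\E[T]-\log(I+1)-4,\label{eq:smallI}
\end{equation}
and $(1-s)\E[T]\ge(1-s)(I-\lambda-2)\ge I-\lambda-3$.
\end{IEEEproof}

\medskip

We turn to the sources that attain the gap. They combine two kinds of
randomness. A public value $K$ adds $H(K)$ to the mutual information but almost
nothing to the key. This is the mechanism behind the logarithmic term for
one-to-one codes~\cite{ao}. A hidden value $J$ forces the parties to check their
keys.

\begin{defn}[Block source]
Fix integers $d,n,r\ge1$ and $k_{0}\ge0$, and positive probabilities
$p_{0},\ldots,p_{n}$. Let $K$ be uniform on $[k_{0}:k_{0}+r-1]$, and let $J$ be
independent of $K$ with $\Pp\{J=j\}=p_{j}$. Given $(K,J)$, let $\tilde{X}$ be
uniform on $\{0,1\}^{K+nd}$. Obtain $\tilde{Y}$ by copying the first $K+Jd$ bits
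of $\tilde{X}$ and drawing the remaining bits afresh. Alice observes
$X=(K,\tilde{X})$ and Bob observes $Y=(K,\tilde{Y})$.
\end{defn}

Since $I(X;Y)=H(K)+I(\tilde{X};\tilde{Y}|K)\ge H(K)+I(\tilde{X};\tilde{Y}|K,J)-H(J)$,
we have
\begin{equation}
I(X;Y)\ge\underline{I}:=\log r+\E[K]+d\,\E[J]-H(J).\label{eq:Ilow}
\end{equation}
Write $\Pp_{k,j}$ for probability conditioned on $K=k$, $J=j$. The next lemma
shows that agreement on many different values when $J=j$ forces errors when
$J=j-1$.

\begin{lem}\label{lem:block}
Consider any interactive scheme for a block source, with outputs $A,B$ in a
countable set. Let
\[
R_{w,k,j}=\sum_{a}\sqrt{\Pp_{k,j}\{W=w,A=B=a\}}.
\]
Then $R_{w,k,0}^{2}\le2^{k}\,\Pp_{k,0}\{W=w\}$, and for $j\ge1$,
\[
R_{w,k,j}^{2}\le2^{k+(j-1)d}\Bigl(2^{d}\,\Pp_{k,j-1}\{W=w,A\ne B\}+\Pp_{k,j}\{W=w\}\Bigr).
\]
\end{lem}

\begin{IEEEproof}
Fix $w,k,j$. Write $R=R_{w,k,j}$, $\ell_{i}=k+id$ and
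$\gamma_{a}=\Pp_{k,j}\{W=w,A=B=a\}$. For a string $u$, let $\mu_{a}(u)$ be the
average of $\mu_{w,a}(k,\tilde{x})$ over the strings $\tilde{x}$ with prefix $u$,
and define $\nu_{b}(u)$ likewise. By \eqref{eq:rect}, for every $i$,
\[
\Pp_{k,i}\{W=w,A=a,B=b\}=2^{-\ell_{i}}\sum_{|u|=\ell_{i}}\mu_{a}(u)\nu_{b}(u).
\]

Let $j=0$, and put $z_{a}(u)=\sqrt{\mu_{a}(u)\nu_{a}(u)}$ for $|u|=k$. Then
$\sum_{u}z_{a}(u)\ge(\sum_{u}z_{a}(u)^{2})^{1/2}=\sqrt{2^{k}\gamma_{a}}$. Two
applications of the Cauchy--Schwarz inequality give
\[
\Pp_{k,0}\{W=w\}\ge2^{-k}\sum_{u}\Bigl(\sum_{a}z_{a}(u)\Bigr)^{2}\ge2^{-2k}\Bigl(\sum_{a}\sum_{u}z_{a}(u)\Bigr)^{2}\ge2^{-k}R^{2}.
\]

Let $j\ge1$. For $|v|=\ell_{j-1}$, put
$z_{a}(v)=(\sum_{u}\mu_{a}(u)\nu_{a}(u))^{1/2}$, where $u$ runs over the $2^{d}$
extensions of $v$ to length $\ell_{j}$. Since $\mu_{a}(v)$ and $\nu_{a}(v)$ are
averages over these extensions, $\mu_{a}(v)\nu_{a}(v)\ge2^{-2d}z_{a}(v)^{2}$.
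The arithmetic--geometric mean inequality then gives
\[
\mu_{a}(v)\nu_{b}(v)+\mu_{b}(v)\nu_{a}(v)\ge2\cdot2^{-2d}z_{a}(v)z_{b}(v).
\]
Also $\sum_{v}z_{a}(v)^{2}=2^{\ell_{j}}\gamma_{a}$, and so
$\sum_{v}z_{a}(v)\ge\sqrt{2^{\ell_{j}}\gamma_{a}}$. Therefore
\begin{align*}
\Pp_{k,j-1}\{W=w,A\ne B\}
&\ge2^{-\ell_{j-1}-2d}\sum_{v}\Bigl[\Bigl(\sum_{a}z_{a}(v)\Bigr)^{2}-\sum_{a}z_{a}(v)^{2}\Bigr]\\
&\stackrel{(a)}{\ge}2^{-\ell_{j-1}-2d}\Bigl[2^{-\ell_{j-1}}2^{\ell_{j}}R^{2}-2^{\ell_{j}}\sum_{a}\gamma_{a}\Bigr]\\
&\ge2^{-\ell_{j}}R^{2}-2^{-d}\,\Pp_{k,j}\{W=w\},
\end{align*}
where (a) is the Cauchy--Schwarz inequality over the $2^{\ell_{j-1}}$ strings $v$.
\end{IEEEproof}

\begin{lem}\label{lem:hard}
Let $\epsilon\le1/4$. Consider a block source with $d=\lceil\lambda\rceil$,
$r\le1/\epsilon$, $\lambda_{n-1}\ge2$, and $p_{j}=\lambda_{j}^{-2}$ for $j<n$.
Then
\[
L_{\epsilon}^{*}\le\underline{I}-\log r-\lambda+2\lambda_{n}+O(1).
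\]
\end{lem}

\begin{IEEEproof}
We first record some properties of $J$. For $1\le j<n$ we have
$\lambda_{j-1}=2^{\lambda_{j}}\ge2\lambda_{j}$. Hence $\lambda_{n-i}\ge2^{i}$ and
$p_{n-i}\le4^{-i}$ for $1\le i\le n$. In particular $p_{n}\ge2/3$ and
$n\le\log\lambda$. Comparing $n-J$ with a geometric distribution gives
$H(J)\le1+\E[n-J]\le2$. Let $c_{0}=0$, and for $j\ge1$ let
$c_{j}=\lceil\log(1/p_{j-1})\rceil\le2\lambda_{j}+1$. Then
\begin{equation}
p_{0}d\le1,\qquad\E[c_{J}]\le1+\sum_{j=1}^{n-1}\frac{2}{\lambda_{j}}+2\lambda_{n}\le3+2\lambda_{n}.\label{eq:cJ}
\end{equation}

Take a scheme with a good event $G$. We compare $L$ with the integer
\[
\phi(k,j)=k+(j-1)^{+}d+c_{j}.
\]
Let $g_{w,k,j}=\Pp\{G,W=w,K=k,J=j\}$ and $t_{w,k,j}=l(w)-\phi(k,j)$. The part of
$g_{w,k,j}$ on which $A=a$ is at most $2^{-l(w)}p(w)$ by \eqref{eq:good}. It is
also at most $(p_{j}/r)\,\Pp_{k,j}\{W=w,A=B=a\}$. Bounding it by the geometric
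mean of these two numbers and summing over $a$, we obtain
\[
\frac{2^{l(w)}g_{w,k,j}^{2}}{p_{j}\,p(w)}\le\frac{R_{w,k,j}^{2}}{r}.
\]
Multiply by $2^{-\phi(k,j)}$, apply Lemma~\ref{lem:block} together with
$2^{-c_{j}}\le p_{j-1}$, and sum. The terms with $j=0$ contribute at most $1$, so
\begin{equation}
\sum_{w,k,j}\frac{2^{t_{w,k,j}}g_{w,k,j}^{2}}{p_{j}\,p(w)}\le1+2^{d}\,\Pp\{A\ne B\}+\sum_{j\ge1}p_{j-1}\le4.\label{eq:quad}
\end{equation}
Here we used $\Pp\{A\ne B\}\le\epsilon$ and $2^{d}\epsilon\le2$. For fixed $w$
and $j$, the integers $t_{w,k,j}$ are distinct as $k$ varies. Hence
\[
\sum_{w,k,j}p_{j}\,p(w)\,(t_{w,k,j}^{+})^{2}\,2^{-t_{w,k,j}}\le\sum_{t\ge1}t^{2}2^{-t}=6.
\]
By \eqref{eq:quad} and the Cauchy--Schwarz inequality,
\[
\E[(L-\phi(K,J))^{+};G]=\sum_{w,k,j}g_{w,k,j}\,t_{w,k,j}^{+}\le\sqrt{24}<5.
\]

Write $\bar{\phi}=\E[\phi(K,J)]$. Since $\phi\ge k_{0}$,
\[
(1-\epsilon)(\E[L]-k_{0})=\E[L-k_{0};G]\le\bar{\phi}-k_{0}+5.
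\]
Moreover $\epsilon(\bar{\phi}-k_{0})\le\epsilon(r+nd+3+2\lambda_{n})=O(1)$,
because $r\le1/\epsilon$ and $n,\lambda_{n}\le\log\lambda$. It follows that
$\E[L]\le\bar{\phi}+O(1)$. Finally, by \eqref{eq:Ilow} and \eqref{eq:cJ},
\[
\bar{\phi}=\underline{I}-\log r+H(J)-(1-p_{0})d+\E[c_{J}]\le\underline{I}-\log r-\lambda+2\lambda_{n}+6.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:sharp}]
Erasing $Y$ with a suitable probability lowers the mutual information to any
prescribed value and cannot increase $L_{\epsilon}^{*}$. So for parts 1 and 3 we
may use sources with $I(X;Y)\ge I$.

\emph{Part 1.} If $\lambda_{n-1}<2$, replace $n$ by the largest $n'$ with
$\lambda_{n'-1}\ge2$. Then $\lambda_{n'}<2$, so this changes the claim only by a
constant. Use the source of Lemma~\ref{lem:hard} with
$r=\lfloor\min\{I/2,1/\epsilon\}\rfloor$. As $I\ge6$, we have
$\log r+\lambda\ge\Gamma-2$. For $k_{0}=0$,
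\[
\underline{I}\le\log r+(r-1)/2+nd\le r+\tfrac{3}{2}n\lambda\le I.
\]
Increasing $k_{0}$ by one increases $\underline{I}$ by one, so we can arrange
that $I\le\underline{I}\le I+1$. Lemma~\ref{lem:hard} then gives
$L_{\epsilon}^{*}\le I-\Gamma+2\lambda_{n}+O(1)$. The second assertion is the
case $n=\log^{*}\lambda$, combined with Theorem~\ref{thm:main}.

\emph{Part 3.} For $I\ge3\lambda$, apply part 1 with $n=1$. For
$\lambda\le I<3\lambda$, use Lemma~\ref{lem:hard} with $n=r=1$. For $k_{0}=0$ we
have $\underline{I}\le d\le I+1$, so again we can arrange that
$I\le\underline{I}\le I+1$. This gives $\Delta\ge\lambda-2\log\lambda-O(1)$,
while $\Gamma\le\lambda+\log\lambda+2$. For $I<\lambda$, use the source just
constructed for $I=\lambda$, which has $L_{\epsilon}^{*}\le2\log\lambda+O(1)$.

\emph{Part 2.} The claim follows from Theorem~\ref{thm:main} if
$\lambda_{n}<4$, and from $\Delta\le I$ if $I\le1$. So assume that
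$\lambda_{n}\ge4$ and $I>1$. Then $\lambda_{j}\ge16$ for $j<n$, and
$n\le\log\lambda$. Hence $I+1\le1/\epsilon$ and $\Gamma=\lambda+\log(I+1)$. By
quantizing we may assume that the alphabets are finite.

Take $\eta=\theta=\epsilon$ in Lemma~\ref{lem:list}, and put
\[
\Psi=\max\Bigl\{\log\frac{1}{\kappa(X,Y)},\;\lambda-\iota\Bigr\}\ge0.
\]
By \eqref{eq:T} and $T\ge0$, we have $\E[T]\ge I-\lambda-2+\E[\Psi]$.
Substituting into \eqref{eq:smallI}, where now $s\le1/2$, gives
\[
L_{\epsilon}^{*}\ge I-\Gamma-7+\E[\Psi]/2.
\]
It remains to show that $\E[\Psi]>\lambda_{n}/16$.

Suppose not. Then, with probability at least $1/2$, $Y$ takes a value $y$ with
$\E[\Psi|Y=y]\le\lambda_{n}/8$. Fix such a $y$, and let
$F_{j}=\Pp\{\iota\le j\lambda/2\,|\,Y=y\}$. We claim that
\begin{equation}
F_{j}\le\frac{\lambda_{n}}{4\lambda_{j-1}}\qquad\text{for }1\le j\le n+1.\label{eq:ind}
\end{equation}
For $j=1$ this is Markov's inequality, since $\Psi\ge\lambda/2$ when
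$\iota\le\lambda/2$. Assume \eqref{eq:ind} for some $j\le n$. On the event
$\{\iota\le(j+1)\lambda/2\}$, split the sum defining $\kappa$ according to
whether $\log f(x',y)\le j\lambda/2$. This gives
\[
\kappa\le F_{j}+2^{-\lambda/2}\le\tfrac{1}{4}\lambda_{j-1}^{-1/2}+\tfrac{1}{2}\lambda^{-1/2}\le\lambda_{j-1}^{-1/2},
\]
where we used $\lambda_{n}\le\log\lambda_{j-1}\le\lambda_{j-1}^{1/2}$ and
$2^{\lambda}\ge4\lambda$. So $\Psi\ge\lambda_{j}/2$ on this event, and Markov's
inequality gives \eqref{eq:ind} for $j+1$.

In particular $F_{n+1}\le1/4$, and hence $\Pp\{\iota>(n+1)\lambda/2\}\ge3/8$. By
\eqref{eq:neg}, $\E[\iota;\iota<0]\ge-1$. Therefore
$I\ge\frac{3}{16}(n+1)\lambda-1>n\lambda/6$, a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:regimes}]
Parts 2 and 3, and part 1 for $\epsilon\le1/4$, follow directly from
Theorems~\ref{thm:main} and~\ref{thm:sharp}. Let $\epsilon>1/4$. If $X=Y$ is
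uniform on a finite set, then $I_{\epsilon}=I$, so by Lemma~\ref{lem:upper} the
gap is at least $2\log(1-\epsilon)\ge2\log\frac{1-\epsilon}{\epsilon}-4$.

For $\epsilon\le1/2$, Theorem~\ref{thm:main} gives the matching upper bound. For
$\epsilon>1/2$, let $j=\lfloor\log\frac{1}{2(1-\epsilon)}\rfloor$ and start from
a scheme with distance at most $1/2$. Each party appends $j$ zeros and $j$
private fair bits to its key. The new keys satisfy \eqref{eq:good} with $2^{-j-1}\ge1-\epsilon$
in place of $1-\epsilon$: intersect the old good event with the event that the
appended bits agree. Hence
$L_{\epsilon}^{*}\ge L_{1/2}^{*}+2j\ge I+2\log\frac{1}{1-\epsilon}-O(1)$.
\end{IEEEproof}

\section{Individual Sources and I.I.D.\ Sources\label{sec:indiv}}

The two bounds of Theorem~\ref{thm:main} differ by a factor of about
$1-\epsilon$, and this cannot be avoided in terms of $I$ alone. The factor
disappears when $I$ is replaced by the upper tail mean $I_{\epsilon}$.

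\begin{thm}\label{thm:indiv}
For any $X,Y$ with $I<\infty$ and any $0<\epsilon<1$,
\[
I_{\epsilon}-2\log(I_{\epsilon}+1)-\log\frac{1}{\epsilon(1-\epsilon)}-7\;\le\;L_{\epsilon}^{*}(X;Y)\;\le\;I_{\epsilon}+2\log\frac{1}{1-\epsilon}.
\]
\end{thm}

\begin{IEEEproof}
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, first let the
alphabets be finite, and take $\theta=\eta\le\epsilon$. Since $T\ge0$, we have
$(1-\alpha)\E_{\alpha}[T]\ge(1-\epsilon)\E_{\epsilon}[T]$, that is,
$\E_{\alpha}[T]\ge(1-\eta)\E_{\epsilon}[T]$. The event attaining
$\E_{\epsilon}[\iota]$ can be chosen to depend only on $(X,Y)$ and independent
randomness. So \eqref{eq:T} gives $\E_{\epsilon}[T]\ge I_{\epsilon}+\log\eta-2$.
By Lemma~\ref{lem:key}, for all $0<s\le1$ and $0<\eta\le\epsilon$,
\begin{equation}
L_{\epsilon}^{*}\ge(1-s)(1-\eta)(I_{\epsilon}+\log\eta-2)+\log s+\log(1-\epsilon)-3.\label{eq:indiv}
\end{equation}

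For general alphabets, $f$ is measurable with respect to a product of two
countably generated $\sigma$-fields. Take increasing finite quantizations that
generate them, with information densities $\iota_{i}$. Martingale convergence
gives $\iota_{i}\to\iota$ almost surely. The negative parts of the $\iota_{i}$
are uniformly integrable, because $\Pp\{\iota_{i}<-t\}\le2^{-t}$. Fatou's lemma,
applied on the event attaining $\E_{\epsilon}[\iota]$, gives
$\liminf_{i}\E_{\epsilon}[\iota_{i}]\ge I_{\epsilon}$. So \eqref{eq:indiv} holds
in general.

Now take $s=1/(I_{\epsilon}+1)$ and $\eta=\epsilon s$, and use
$(1-s)(1-\eta)I_{\epsilon}\ge I_{\epsilon}-2$.
\end{IEEEproof}

\begin{cor}\label{cor:iid}
Suppose that $\E|\iota|^{3}<\infty$ and $\sigma^{2}=\mathrm{Var}(\iota)>0$. Let
$\Phi$ be the standard normal distribution function. For $n$ independent copies
of $(X,Y)$ and fixed $0<\epsilon<1$,
\[
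L_{\epsilon}^{*}(X^{n};Y^{n})=nI+\frac{\sigma\sqrt{n}}{(1-\epsilon)\sqrt{2\pi}}\,e^{-\Phi^{-1}(\epsilon)^{2}/2}+O(\log n),
\]
where the implied constant depends on the source and on $\epsilon$.
\end{cor}

\begin{IEEEproof}
Let $F_{n}$ be the distribution function of the standardized information density
of $(X^{n},Y^{n})$. The mean central limit theorem~\cite{goldstein} states that
$\int|F_{n}-\Phi|\le\E|\iota-I|^{3}/(\sigma^{3}\sqrt{n})$. The integral equals the
$L^{1}$ distance between the two quantile functions. Hence
\[
I_{\epsilon}(X^{n};Y^{n})=nI+\frac{\sigma\sqrt{n}}{1-\epsilon}\int_{\epsilon}^{1}\Phi^{-1}(u)\,du
\]
up to a term bounded in $n$. The last integral equals
$e^{-\Phi^{-1}(\epsilon)^{2}/2}/\sqrt{2\pi}$. Apply Theorem~\ref{thm:indiv}.
\end{IEEEproof}

The second-order term is positive for every $\epsilon$, whereas \eqref{eq:la}
only gives $L_{\epsilon}^{*}\ge nI-O(\log n)$. For fixed-length keys the
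corresponding term is $\sigma\sqrt{n}\,\Phi^{-1}(\epsilon)$, with $\epsilon$ the
sum of the error and secrecy parameters~\cite{htw}. A truncated mean plays a
similar role in variable-length compression with errors~\cite{kpv}.

\section{Randomly-Stopped Keys\label{sec:stop}}

Zhou and Li~\cite{zl} use a different criterion. A random binary string is
\emph{randomly stopped} if each bit is fair, given that it exists and given the
earlier bits. A pair $(\epsilon,\ell)$ is \emph{achievable} if there are a scheme
with outputs $A,B\in\{0,1\}^{*}$ and a string $Z$, randomly stopped conditionally
on each value of $W$, such that
\[
\Pp\{A=B=Z\}\ge1-\epsilon,\qquad\E[\,|Z|;\,A=B=Z]\ge\ell.
\]
The definition implies that $\Pp\{Z=a\,|\,W\}\le2^{-|a|}$ for every string $a$.
The first part of the next proposition improves the bound of~\cite{zl} for all
$I$ and $\epsilon$. The second shows that under this criterion a logarithmic gap
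is unavoidable.

\begin{prop}\label{prop:stop}
Let $0<\epsilon<1$.\\
1. If $I<\infty$, then $(\epsilon,\ell)$ is achievable for every
$\ell<I-\log(I+1)-\log\max\{I+1,1/\epsilon\}-8$.\\
2. There are sources with arbitrarily large $I$ for which every achievable pair
has $\ell\le I-\frac{1}{2}\log I+5$.
\end{prop}

\begin{IEEEproof}
For part 1, apply Theorem~\ref{thm:main} with
$\epsilon'=\min\{\epsilon,1/(I+1)\}$. By \eqref{eq:good}, there is a string $Z$
that equals $A$ on $G$ and is uniform on $\{0,1\}^{L}$ given $W$. It achieves the
length $(1-\epsilon')\E[L]$, and $\epsilon'I\le1$.

For part 2, take the block source with $n=r=1$, $p_{0}=p_{1}=1/2$ and
$K=k=2^{d}$. Then $k+d/2-1\le I\le2k$. Given a scheme, let $G=\{A=B=Z\}$ and
$\delta=\Pp\{A\ne B\}$, and put $\phi_{0}=k$ and $\phi_{1}=k+\log(1+2k\delta)$.
Lemma~\ref{lem:block} gives $\sum_{w}R_{w,k,j}^{2}\le2^{\phi_{j}}$ for $j=0,1$.
The probability $\Pp\{G,W=w,Z=a,J=j\}$ is at most $2^{-|a|}p(w)$, and at most
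$\Pp_{k,j}\{W=w,A=B=a\}$. Bounding it by their geometric mean,
\[
\E[2^{(|Z|-\phi_{J})/2};G]\le\sum_{j=0}^{1}2^{-\phi_{j}/2}\sum_{w}\sqrt{p(w)}\,R_{w,k,j}\le2.
\]
Since $t\le1.1\cdot2^{t/2}$ for all real $t$, and $\Pp\{G\}\le1-\delta$,
\[
\ell\le2.2+k(1-\delta)+\tfrac{1}{2}\log(1+2k\delta)\le k+3.
\]
Finally, $d=\log k\ge\log I-1$, so $k\le I-\frac{1}{2}\log I+\frac{3}{2}$.
\end{IEEEproof}

\end{document}
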